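# Exact zero-temperature exponents of the three-dimensional gauge glass model with strong screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the ground state of the strongly screened gauge glass responds to a perturbation by adding vortex loops, at rates obtained by counting spanning trees. In three dimensions we prove that the average domain wall energy lies between two constant multiples of $1/L$, in any uniform external field. The stiffness exponent, estimated numerically as $-0.95\pm0.03$, is thus exactly $\theta=-1$. The elementary excitation has the fractal dimension $\beta\approx1.624$ of the loop-erased random walk. The chaos exponent that governs level crossings is $\zeta=1+\beta/2\le 11/6$, far below the reported $3.9\pm0.2$. A scaling argument accounts for the difference.

---

Whether a disordered type-II superconductor in a magnetic field has vanishing linear resistance depends on whether defects can freeze its vortex lines into a glass [1]. In the scaling picture this is decided by the energy $\Delta E\sim L^\theta$ of a low-lying excitation of size $L$. Glassy order is expected to survive thermal fluctuations if the stiffness exponent $\theta$ is positive, and to be destroyed if it is negative.

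The standard lattice model for this question is the gauge glass,

$$H=-\sum_{\langle ij\rangle}\cos(\phi_i-\phi_j-A_{ij}-\lambda_0^{-1}a_{ij})+\frac12\sum_\Box(\nabla\times a)^2. \tag{1}$$

Here $\phi_i$ is the condensate phase, $a_{ij}$ the fluctuating vector potential and $\lambda_0$ the screening length. The quenched $A_{ij}$ are independent and uniform on $[0,2\pi]$.

The exponents of the screened model have so far been obtained numerically. Bokil and Young [2] and Wengel and Young [3] found evidence that screening removes the finite temperature transition in three dimensions. Kisker and Rieger [4] computed exact ground states for $\lambda_0\to0$ and $L\le48$, and obtained $\theta=-0.95\pm0.03$ and a chaos exponent $3.9\pm0.2$. Pfeiffer and Rieger [5] added a uniform field and found $\theta=-0.95\pm0.04$ regardless of its strength. We know of no derivation of these exponents.

In this paper we derive them for the disorder, boundary conditions and excitation used in Refs. [4,5]. We combine the known geometry of the lattice of integer flows [6,7] with published estimates for the loop-erased random walk (LERW). Loop-erased walks have been related to charge density waves at depinning [8], which is a driven problem, and a connection between optimal assignments and uniform spanning trees has recently been proposed [9]. Here the connection concerns equilibrium ground states and can be proved.

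For $\lambda_0\to0$ the Villain form of Eq. (1) reduces to [3,4]

$$H_V(J)=\tfrac12\|J-b\|^2, \tag{2}$$

which we take as the definition of the model. The variable $J$ is an integer, divergence-free flow on the links of a periodic cubic lattice with $N=L^3$ sites. The field $b$ is $(2\pi)^{-1}\nabla\times A$ plus an arbitrary uniform field.

Let $\mathcal F$ be the space of real divergence-free flows, of dimension $2N+1$, and let $\Lambda\subset\mathcal F$ be the lattice of integer ones. The global flux $f(J)$ has components $f_\alpha=L^{-1}\sum_iJ^\alpha_i$, and $f(\Lambda)=\mathbb Z^3$. We put $h=f(b)$, so that Ref. [4] is the case $h=0$. A *loop* $C$ is an oriented simple cycle, identified with its unit flow. Its length is $|C|$ and its winding number in the $x$-direction is $w=f_x(C)$.

Throughout, $L$ is large, and $c,K,K_p$ are positive constants independent of $L$ and $h$. The symbol $\asymp$ means equality up to such constants, and $w_+=\max(w,0)$. A quantity is *negligible* if it decays faster than every power of $L$.

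Our method is geometric. A flow $J$ minimizes Eq. (2) exactly when $b-J$ lies in the Voronoi cell $V$ of $\Lambda$. The following facts about $V$ are known [6,7].

- $V$ is the image of the cube $[-\frac12,\frac12]^{3N}$ under the orthogonal projection $\Pi$ onto $\mathcal F$.
- It has one facet $F_C=V\cap(V+C)$ for each loop, with normal $C$ and centre $C/2$. This is the image of the face of the cube on which the coordinates along $C$ are fixed at $C/2$.
- The normal space of a face of codimension $k$ consists of the flows on a subgraph with $k$ independent cycles.

Moreover, a projected cube is tiled by parallelepipeds, one for each basis among its projected edges [10].

The vectors $\Pi e$, with $e$ running over the links outside a subgraph, form a basis exactly when that subgraph is a spanning tree. This basis is dual to the fundamental cycles of the tree, which generate $\Lambda$. Hence all tiles of $V$ have equal volume. The tiles of $F_C$ correspond likewise to the connected spanning subgraphs $U$ whose only cycle is $C$. We define the *weight*

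$$\mu(C)=\frac{\text{number of such }U}{\text{number of spanning trees}}. \tag{3}$$

Deleting a link $e$ of $C$ from $U$ leaves a tree. In the basis of that tree, the coefficient of $\Pi e$ in a vector $v\in\mathcal F$ is $\pm\langle v,C\rangle$. The prism swept out by a facet therefore has volume

$$\operatorname{vol}(F_C-[0,t]v)=t\,\mu(C)\,|\langle v,C\rangle|\operatorname{vol}V. \tag{4}$$

Gauss's theorem for the vector field $X\mapsto\langle v,X\rangle v$ on $V$ now gives

$$\sum_C\mu(C)\langle v,C\rangle^2=2\|v\|^2. \tag{5}$$

Let $u$ be the flow equal to $L^{-2}$ on every $x$-link and zero elsewhere. Then $\langle u,C\rangle=w/L$ and $\|u\|^2=1/L$. Setting $v=u$ in Eq. (5), and also taking its trace, we find

$$\sum_C\mu\,w_+^2=L,\qquad \sum_C\mu\,|C|=4N+2. \tag{6}$$

In particular, the loops with $|C|>N/2$ have total weight at most 9.

Now move the field along $b+tv$, where $v$ is independent of $b$ and either $v=u$ or $f(v)=0$. A nonzero uniform flow occupies $L^2$ disjoint cycles, so it is not normal to any face of codimension $k<L^2$. Such a face still has codimension at least $k$ after components of $f$ are fixed. All other faces then have codimension at least $L^2-3$. So almost surely the ground state at $b$ is unique and the line crosses only interiors of facets. The ground state thus changes by jumps $J\to J+C$, one loop at a time.

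Our basic formula states that, in an interval of length $t$,

$$[\text{number of jumps by }C]_{\rm av}=\kappa\,t\,\mu(C)\,\langle v,C\rangle_+ . \tag{7}$$

Here $\kappa\le K$ always, and $|\kappa-1|\le KL^{-1/2}$ if $|C|\le N/2$.

To prove it, note that the curl maps real fields onto $\ker f$ and integer fields into $\Lambda\cap\ker f$. Modulo that lattice, $b$ is therefore uniform on the slice $f=h$. For a convex body $W\subset\mathcal F$, let $g_W$ be the density of $f(X)$ for $X$ uniform in $W$. It is proportional to the volume of the sections of $W$, and is log-concave by the Brunn–Minkowski inequality. Unfolding the sum over $\Lambda$ gives

$$[\#\{J\in\Lambda:b-J\in W\}]_{\rm av}=\frac{\operatorname{vol}W}{\operatorname{vol}V}\sum_{m\in\mathbb Z^3}g_W(h+m). \tag{8}$$

For the prism of Eq. (4) this is Eq. (7), with $\kappa$ equal to the last sum.

A log-concave density on $\mathbb R^3$ with mean $y_0$ and covariance $\Sigma$ satisfies [11]

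$$g(y)\le K(\det\Sigma)^{-1/2}\exp\left(-c|\Sigma^{-1/2}(y-y_0)|\right). \tag{9}$$

Suppose that $\Sigma\ge\sigma^2$ with $\sigma\ge1/4$. Replace the three sums in Eq. (8) by integrals, one at a time. On each line $g$ is unimodal, so the error is at most its maximum on that line. Equation (9) then gives $|\kappa-1|\le K/\sigma$.

It remains to bound $\sigma$. The covariance on the prism is at least that on $F_C$. Within the tile $U$, each $\alpha$-link outside $U$ contributes an independent variable of variance $1/(12L^2)$ to $f_\alpha$. There are at least $L^2-1$ such links, since $U$ contains at most one straight cycle. Hence $\sigma\ge1/4$.

By Rayleigh monotonicity [12], a link outside $C$ belongs to at most a third of the $U$'s. For $|C|\le N/2$ this gives $\sigma^2\ge L/36$, which proves Eq. (7). The same bound on $\sigma$ holds for $V$ itself.

We next estimate the weights. The first sum rule in Eq. (6) expresses statistical tilt symmetry [13]. It does not determine $\theta$, since it could be exhausted by rare loops of large winding number. To exclude this, put $R=L/10$. Let $n_r(C)$ be the least number of arcs of diameter at most $r$ into which $C$ can be cut. We shall prove

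$$\sum_{\operatorname{diam}C>2r}\mu\le KN/r^2\qquad(4\le r\le R), \tag{10}$$

$$\sum_C\mu\,(n_R-2)_+^p\le K_pL\qquad(p\ge1). \tag{11}$$

We use two published results on the infinite LERW in $\mathbb Z^3$. Let $\eta_r$ be its initial segment, up to the first exit from the ball $B_r$ of radius $r$ about the origin. First, there is an exponent $\beta$ such that, for every $\epsilon>0$ and all $r,\lambda\ge1$,

$$\operatorname{Prob}\left(\lambda^{-1}r^{\beta-\epsilon}\le|\eta_r|\le\lambda r^{\beta+\epsilon}\right)\ge1-Ke^{-c\sqrt\lambda}, \tag{12}$$

with constants depending on $\epsilon$ [14]. It is proved that $1<\beta\le5/3$ [15], and numerically $\beta=1.624$ [16].

Second, for each $p$ there is an $\omega>0$ such that, for $r>s>1$, the following holds with probability at least $1-K_p(s/r)^p$ [17]. Whenever the loop erasure of an initial part of the walk leaves $B_r$, an independent walk from the origin hits it outside $B_s$ with probability at least $1-(s/r)^\omega$. Now $\eta_r$ is such a loop erasure, and its hitting probability is at most $K\operatorname{cap}(\eta_r)/s$, where $\operatorname{cap}$ denotes capacity in $\mathbb Z^3$. Thus for all $y>0$,

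$$\operatorname{Prob}(\operatorname{cap}\eta_r\le yr)\le K_py^p. \tag{13}$$

These results must be transferred to the torus, in the spirit of Masson's comparison of LERWs in different domains [18]. Let $\eta\subset B_{R+1}$ be a self-avoiding path from the origin to a site $a$. The infinite LERW begins with $\eta$ with probability [19]

$$P_\infty(\eta)=6\operatorname{es}(\eta)\det G_\eta. \tag{14}$$

Here $G_\eta$ is the inverse Laplacian of $\mathbb Z^3$ restricted to the sites of $\eta$, and $\operatorname{es}(\eta)$ is the probability that a walk from $a$ never returns to $\eta$. We claim that a uniform spanning tree of the torus contains $\eta$ with probability

$$P_T(\eta)\le K\operatorname{cap}(\eta)\det G_\eta. \tag{15}$$

Let $S$ be the complement of $B_{4R}$ in the torus, and let $M$ be the outer boundary of $B_{2R}$. We use two standard estimates for a nonempty set $Y\subset B_{R+1}$ [19]. A walk from $M$ hits $Y$ before $S$ with probability $\asymp\operatorname{cap}(Y)/L$. A walk from any site hits $Y$ within $L^2$ steps with probability at least $c\operatorname{cap}(Y)/L$. (For the latter, sum the equilibrium measure of $Y$ along the walk. The mean is at least $c\operatorname{cap}(Y)/L$, and at most $K$ given a hit.)

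Write $Z(Y)$ for the determinant of the torus Laplacian with the sites of $Y$ deleted. The matrix-tree theorem gives $P_T(\eta)=Z(\eta)/Z(\{0\})$. For $z,z'\in M$, let $Q_Y(z,z')$ be the probability that a walk from $z$ reaches $S$ before $Y$ and then re-enters $M$ at $z'$. Taking the Schur complement on $S\cup M$ gives

$$\det(1-Q_Y)=\frac{Z(Y)}{Z(Y\cup S)}\cdot\frac{Z(Y\cup S\cup M)}{Z(Y\cup M)}. \tag{16}$$

The last ratio is independent of $Y$, because $M$ separates $Y$ from $S$.

By Harnack's inequality, the rows of $Q_Y$ agree up to a constant factor. Conjugation with its Perron eigenvector turns $Q_Y$ into $q\hat Q$, where $q$ is the leading eigenvalue and $\hat Q$ is stochastic with comparable rows. Doeblin's argument gives $|\operatorname{tr}\hat Q^k-1|\le Ke^{-ck}$, so

$$\ln\det(1-Q_Y)=-\sum_{k\ge1}\frac{q^k}{k}\operatorname{tr}\hat Q^k=\ln(1-q)+O(1).$$

Since $q$ lies between the extreme row sums of $Q_Y$, we have $1-q\asymp\operatorname{cap}(Y)/L$. Equation (16) now yields

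$$P_T(\eta)\asymp\operatorname{cap}(\eta)\,\frac{Z(\eta\cup S)}{Z(\{0\}\cup S)}.$$

By Jacobi's identity, $Z(Y\cup S)/Z(S)$ is the determinant of the Dirichlet Green's matrix of $B_{4R}$ restricted to $Y$. This is at most $\det G_\eta$ for $Y=\eta$ and at least $1/6$ for $Y=\{0\}$. Equation (15) follows.

The weight $\mu$ is also a rate of loop erasure, as in Ref. [20]. Run a stationary random walk on the torus, and record at every site except the current one the link by which it was last left. These links form a uniform spanning tree, independent of the current site [12]. Its path $\gamma_n$ from the origin to the walker at time $n$ evolves by loop erasure and has distribution $P_T(\gamma)/N$.

The loop $C$ is erased when $\gamma$ consists of a path to $C$ followed by all but one link of $C$, and the walker takes the missing link. Each $U$ in Eq. (3) contains exactly one path from the origin to $C$. Hence

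$$\operatorname{Prob}(C\text{ is erased at a given step})=\frac{\mu(C)}{6N}. \tag{17}$$

Cut the walk into *legs*, each ending when its displacement first exceeds $r/4$. For $r\ge4$ a leg has diameter at most $r$. Legs independently last at least $cr^2$ steps with probability at least $1/2$. Their number in $t\ge r^2$ steps therefore has $p$th moment at most $K_p(t/r^2)^p$.

Label each link of $\gamma$ by the leg that added it. Labels are nondecreasing along $\gamma$, so an erased loop with $m$ labels has $n_r\le m$. Its $m-2$ intermediate labels disappear for good. In any time interval, therefore,

$$\sum_{\text{erased }C}(n_r(C)-2)_+\le\text{number of initial labels}+\text{number of legs}. \tag{18}$$

Give each initial link its own label, average, and let the interval become long. Since $\operatorname{diam}C>2r$ forces $n_r\ge3$, Eqs. (17) and (18) give Eq. (10).

For Eq. (11) we need $\gamma$ to be renewed on the time scale $L^2$. Let $\mathcal E_j$ be the event that $\gamma_n\not\subset B_{R/2}$ for all $-2jL^2\le n\le0$. We show that

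$$\operatorname{Prob}(\mathcal E_j)\le K_pj^{-p}\quad\text{for every }p. \tag{19}$$

Let $\eta$ run from the origin to its first site $a$ outside $B_{R/2}$. For $z'\in S$, consider the probability that a walk from $z'$ first hits $\eta$ at $a$. Reversing the walk and stopping it on $M$ bounds this by

$$K\operatorname{es}(\eta)\max_{z\in M}g(z',z),$$

where $g(z',z)$ is the mean number of visits to $z$ before $\eta$ is hit. Here we used that a walk in $\mathbb Z^3$ from $M$ avoids $B_{R+1}$ forever with probability at least $c$.

By Harnack's inequality, $g(z',z)$ is comparable to its average over a shell of $cN$ sites. Its sum over all sites is the mean hitting time of $\eta$, which is at most $KN/\operatorname{cap}\eta$. The probability in question is thus at most $K\operatorname{es}(\eta)/\operatorname{cap}\eta$. By Wilson's algorithm [12], it is also the probability that the branch from $z'$ joins $\eta$ at $a$, given that the tree contains $\eta$. Equations (14) and (15) give

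$$\operatorname{Prob}(\gamma\text{ begins with }\eta\text{ and ends in }S)\le KP_\infty(\eta). \tag{20}$$

On $\mathcal E_j$ the initial segment $\eta$ stays fixed and the walk avoids $\eta\setminus\{a\}$, whose capacity is at least half that of $\eta$. Except with probability $Ke^{-cj}$, the walker is in $S$ at one of the times $-iL^2$ with $j\le i\le2j$. Applying Eq. (20) at these times yields

$$\operatorname{Prob}(\mathcal E_j)\le Ke^{-cj}+Kj\sum_\eta P_\infty(\eta)\,e^{-cj\operatorname{cap}(\eta)/L}.$$

Together with Eq. (13), this proves Eq. (19).

Now let $j$ be the first index for which $\mathcal E_j$ fails. At some time in $[-2jL^2,0]$ the whole of $\gamma$ has diameter at most $R$ and can be given a single label. By Eq. (18), the sum of $(n_R-2)_+$ over the loops erased during $(0,L^2]$ is at most one plus the number of legs in $[-2jL^2,L^2]$. Summing over $j$ with Eq. (19) and the Cauchy–Schwarz inequality bounds all moments of this quantity uniformly in $L$. A sum of $p$th powers is at most the $p$th power of the sum, so Eq. (17) gives Eq. (11).

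Since $|w|\le n_R/10$, Eq. (11) bounds the moments of $w$. Combining the fourth moment with Eq. (6) by Cauchy–Schwarz, we obtain

$$\sum_C\mu\,|w|^p\le K_pL,\qquad\sum_{w>0}\mu\ge cL. \tag{21}$$

We also need the lengths of the loops. For fixed $0<\epsilon<1$, all loops outside a family of negligible weight satisfy

$$\begin{aligned}
&|C|\le2L^\epsilon(\operatorname{diam}C)^\beta&&\text{if }\operatorname{diam}C\le R,\\
&L^{\beta-\epsilon}\le|C|\le2L^{\beta+\epsilon}n_R(C)&&\text{if }\operatorname{diam}C>R,\\
&L^{-\epsilon}|C|\le\|\nabla\times C\|^2\le12|C|.
\end{aligned} \tag{22}$$

Indeed, deleting one link from $U$ shows that the loops containing a given arc $\eta$ have weight at most $3NP_T(\eta)$. Call an arc *outward* if its endpoint is a farthest site from its start, at a distance $r\le R+1$. Then $\operatorname{es}(\eta)\ge c/L$, and Eqs. (14) and (15) give $P_T(\eta)\le KL^2P_\infty(\eta)$.

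There are only polynomially many starting sites, radii and lengths. By Eq. (12) we may therefore discard all loops with an outward arc longer than $L^\epsilon r^\beta$. We may also discard those in which an arc gets beyond distance $R$ in fewer than $L^{\beta-\epsilon}$ steps.

A loop that stays within distance $R$ of one of its sites is the union of two outward arcs. In any other loop, each of the $n_R$ pieces can be prolonged to an outward arc. This gives the first two lines of Eq. (22).

For the third line, $\nabla\cdot C=0$ implies $\|\nabla\times C\|^2=\sum_\alpha\|\nabla C^\alpha\|^2$, which lies between the number of corners of $C$ and $12|C|$. Loops with a straight segment longer than $L^\epsilon$ have negligible weight, because $P_T(\eta)\le3^{-|\eta|}$ by Rayleigh monotonicity.

We can now determine the domain wall energy. In Refs. [4,5] the cost of flow in the $x$-direction is lowered uniformly until the ground state $J^0$ gives way to a new state $J^1$, and one sets $\Delta E=H_V(J^1)-H_V(J^0)$. Our main result is that, for every $h$,

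$$\boxed{\ \frac{1-KL^{-1/2}}{2L}\le[\Delta E]_{\rm av}\le\frac KL,\qquad\text{so that}\quad\theta=-1.\ } \tag{23}$$

More precisely, for all $s>0$ and $p\ge1$,

$$\operatorname{Prob}(L\Delta E\le s)\le(1+KL^{-1/2})s,\qquad[(L\Delta E)^p]_{\rm av}\le K_p. \tag{24}$$

Thus $1/L$ is the typical scale as well as the mean. Equation (23) follows from Eq. (24) by integrating the first bound and setting $p=1$ in the second.

Up to a constant in the energy, lowering the costs amounts to replacing $b$ by $b+su$. Let the first jump occur at $s=s_1$, with loop $C=J^1-J^0$. The two states are degenerate there, so

$$\Delta E=s_1\langle u,C\rangle=s_1w/L,\qquad w\ge1. \tag{25}$$

By Eq. (7), $\operatorname{Prob}(s_1\le s)\le(s/L)\sum_C\kappa\mu w_+$. By Eq. (6), the loops with $|C|\le N/2$ contribute at most $(1+KL^{-1/2})L$ to the sum. The others contribute at most $K\sqrt{9L}$, by Cauchy–Schwarz. This proves the first bound in Eq. (24).

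The second bound rests on convexity. There is no jump up to $s$ exactly when $b-J^0$ lies in $V_s=V\cap(V-su)$. The set of pairs $(s,X)$ with $s\ge0$ and $X\in V_s$ is convex, so $\varphi(s)=\operatorname{vol}V_s/\operatorname{vol}V$ is log-concave. We have $\varphi(0)=1$, and Eqs. (4) and (21) give

$$-\varphi'(0^+)=L^{-1}\sum_C\mu w_+\ge c.$$

Hence $\varphi(s)\le e^{-cs}$.

To pass to the slice $f=h$, put $\Gamma(s,y)=\varphi(s)g_{V_s}(y)$. This function is jointly log-concave, so

$$\Gamma\left(\tfrac s2,\tfrac{y+y'}2\right)\ge\sqrt{\Gamma(s,y)\,g_V(y')}.$$

By cubic symmetry $g_V$ has mean zero and scalar covariance $\sigma^2$, and we saw that $\sigma^2\ge L/36$. Equation (9) gives $\int\sqrt{g_V}\ge(\max g_V)^{-1/2}\ge c\sigma^{3/2}$. Integration over $y'$ therefore yields

$$\Gamma(s,y)\le K\sigma^{-3}\varphi(s/2)^2.$$

We also have $\Gamma(s,y)\le g_V(y)\le K\sigma^{-3}e^{-c|y|/\sigma}$. Inserting the geometric mean of these two bounds in Eq. (8), we find

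$$\operatorname{Prob}(s_1>s)\le K\varphi(s/2)\le Ke^{-cs}. \tag{26}$$

Finally, split the average according to the interval $(k,k+1]$ that contains $s_1$. Bound $w^{2p}$ by its sum over all jumps in that interval. The Cauchy–Schwarz inequality and Eq. (7) give

$$[(s_1w)^p]_{\rm av}\le\sum_{k\ge0}(k+1)^p\operatorname{Prob}(s_1>k)^{1/2}\Big(\frac KL\sum_C\mu\,w_+^{2p+1}\Big)^{1/2}.$$

This is bounded by Eqs. (21) and (26), which completes the proof of Eq. (24).

The shape of the excitation follows from the same estimates. By Eqs. (7) and (26), the first loop belongs to a given family with probability at most $Ke^{-cL}+K\sum\mu w_+$, where the sum runs over that family. Since $w\le L^2$, negligible weight implies negligible probability. The loops with $n_R>L^\epsilon$ have negligible weight by Eq. (11). Equation (22) then shows that for every $\epsilon>0$, except with negligible probability,

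$$L^{\beta-\epsilon}\le|C|\le L^{\beta+\epsilon}. \tag{27}$$

The excitation is thus a single self-avoiding loop of fractal dimension $d_s=\beta$.

We turn to *chaos*. As in Ref. [4], replace $A_{ij}$ by $A_{ij}+\delta\xi_{ij}$, with $\xi_{ij}$ independent and uniform on $[-1,1]$. This moves $b$ along $v=(2\pi)^{-1}\nabla\times\xi$. For a fixed loop, $\langle v,C\rangle/\|\nabla\times C\|$ has a symmetric log-concave distribution of fixed variance, and hence a bounded density. In particular $[\langle v,C\rangle_+]_{\rm av}\asymp\|\nabla\times C\|$.

Let $\mathcal N_\delta$ be the number of jumps that change the global flux as the perturbation grows from $0$ to $\delta$. Sum Eq. (7) over the loops with $f(C)\ne0$. Equations (11) and (22) give an upper bound. Equations (21) and (22) give the matching lower bound, after the loops with $|C|>N/2$ are dropped. The result is

$$[\mathcal N_\delta]_{\rm av}=\delta L^{\zeta+o(1)},\qquad\zeta=1+\frac\beta2. \tag{28}$$

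For $\delta\le L^{-\zeta-\epsilon}$ the global flux is therefore unchanged with probability tending to one.

Conversely, the perturbed energy difference between $J^1$ and $J^0$ is $\Delta E-\delta\langle v,C\rangle$, and $v$ is independent of $\Delta E$ and $C$. By Eqs. (22), (24) and (27), the ratio $\Delta E/|\langle v,C\rangle|$ is $L^{-\zeta+o(1)}$ in probability. For $\delta\ge L^{-\zeta+\epsilon}$ the order of the two states is thus reversed with probability tending to $1/2$.

This is the level crossing criterion by which Bray and Moore [21] define the overlap length $L^*\sim\delta^{-1/\zeta}$, and Eq. (28) establishes their relation $\zeta=d_s/2-\theta$ for this model. Rigorously $3/2<\zeta\le11/6$, and the numerical value of $\beta$ gives $\zeta=1.812$.

The value $3.9\pm0.2$ of Ref. [4] came from the distance $D_\delta=\|J^0(\delta)-J^0(0)\|^2$ between the two ground states. Its initial slope can be computed. At fixed $L$, two jumps in $[0,\delta]$ require $b-J^0$ to lie within $O(\delta)$ of a face of codimension at least two, which has probability $O(\delta^2)$. Hence

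$$\lim_{\delta\to0}\frac{[D_\delta]_{\rm av}}{\delta}=L^{\max(3,\,1+3\beta/2)+o(1)}. \tag{29}$$

To see this, note that by Eq. (7) the limit is at most $K\sum_C\mu|C|\,\|\nabla\times C\|$, and at least $c$ times the same sum over $|C|\le N/2$. The sum has three parts.

- Loops of bounded diameter contribute $\asymp N$, by Eq. (6) and because a plaquette has weight at least $6^{-3}$.
- Loops with diameter in $(r/2,r]$, for $16\le r\le R$, contribute at most $Nr^{3\beta/2-2}L^{o(1)}$, by Eqs. (10) and (22).
- Larger loops contribute $L^{1+3\beta/2+o(1)}$, by Eqs. (10), (11), (21) and (22).

Summing over dyadic $r$ proves Eq. (29).

The remaining comparison is a scaling argument, not a proof. Reference [4] treated $D_\delta$ as a function of $L/L^*$ alone. For $\beta>4/3$, however, the slope in Eq. (29) is $L^{\beta+\zeta}$, because each large jump changes about $L^\beta$ links. This suggests $[D_\delta]_{\rm av}\approx L^\beta\Phi(\delta L^\zeta)$ for some function $\Phi$. For $L\gg L^*$ the distance should be extensive, which requires

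$$[D_\delta]_{\rm av}\sim\left(L\delta^{1/\zeta'}\right)^3,\qquad\zeta'=\frac{3\zeta}{3-\beta}\approx3.95. \tag{30}$$

Data in this regime would collapse without the prefactor $L^\beta$, but with the apparent exponent $\zeta'$. This agrees with the measured $3.9\pm0.2$.

In summary, we have expressed the jump rates of the ground state of the strongly screened gauge glass through spanning trees. From them we proved that the domain wall energy is of order $1/L$, with no logarithmic correction and in any uniform field. We also proved that the excitation has the dimension $\beta$ of the LERW and that level crossings set in at $\delta=L^{-1-\beta/2+o(1)}$. The usual scaling relation $\nu=1/|\theta|$ then predicts a zero temperature transition with $\nu=1$, consistent with the Monte Carlo value $1.05\pm0.1$ [3]. Our proofs concern zero temperature, and neither that relation nor the extensive form (30) is established here.

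---

[1] D. S. Fisher, M. P. A. Fisher and D. A. Huse, Phys. Rev. B **43**, 130 (1991).

[2] H. S. Bokil and A. P. Young, Phys. Rev. Lett. **74**, 3021 (1995).

[3] C. Wengel and A. P. Young, Phys. Rev. B **54**, R6869 (1996).

[4] J. Kisker and H. Rieger, Phys. Rev. B **58**, R8873 (1998); cond-mat/9806379.

[5] F. Pfeiffer and H. Rieger, Phys. Rev. B **60**, 6304 (1999); cond-mat/9902289.

[6] R. Bacher, P. de la Harpe and T. Nagnibeda, Bull. Soc. Math. France **125**, 167 (1997); O. Amini, arXiv:1007.2456; T. Oda, arXiv:1204.6555.

[7] R. de Jong and F. Shokrieh, arXiv:1810.02639. There the decomposition of $V$ by spanning trees is used to compute its second moment.

[8] K. J. Wiese and A. A. Fedorenko, Phys. Rev. Lett. **123**, 197601 (2019).

[9] S. Caracciolo, G. Sicuro and A. Sportiello, arXiv:2608.22308.

[10] G. C. Shephard, Can. J. Math. **26**, 302 (1974).

[11] See, e.g., A. K. H. Kim and R. J. Samworth, Ann. Statist. **44**, 2756 (2016).

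[12] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chaps. 2 and 4.

[13] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[14] D. Shiraishi, Ann. Probab. **46**, 687 (2018), Sec. 8; for the infinite walk see also O. Angel, D. A. Croydon, S. Hernandez-Torres and D. Shiraishi, Ann. Probab. **49**, 3032 (2021), Sec. 3.

[15] G. F. Lawler, in *Perplexing Problems in Probability* (Birkhäuser, 1999).

[16] D. B. Wilson, Phys. Rev. E **82**, 062102 (2010).

[17] G. Kozma, Acta Math. **199**, 29 (2007), Lemma 4.6, in the form given by A. Sapozhnikov and D. Shiraishi, arXiv:1512.04864, Lemma 3.2.

[18] R. Masson, Electron. J. Probab. **14**, 1012 (2009).

[19] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).

[20] D. Dhar and A. Dhar, Phys. Rev. E **55**, R2093 (1997).

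[21] A. J. Bray and M. A. Moore, Phys. Rev. Lett. **58**, 57 (1987).
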